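# A short proof of Guetta's theorem on discrete Conduché ω-functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guetta proved that freeness of strict ω-categories lifts along discrete Conduché functors and descends along surjective ones. We prove both statements, with the explicit bases, directly from the universal property of a basis. The proof uses no words, no rewriting, no colimits and no external results.

## 1. Introduction

All ω-categories are strict, and *free* means free on a polygraph (computad). Definitions are recalled in §2.

**Theorem** (Guetta [Gu20]). *Let $f:C\to D$ be a discrete Conduché ω-functor.*

1. *If $D$ is free with basis $(\Sigma_n)_{n\ge0}$, then $C$ is free with basis $(f^{-1}\Sigma_n)_{n\ge0}$.*
2. *If $f$ is surjective on $n$-cells for all $n$, and $C$ is free with basis $(\Sigma_n)_{n\ge0}$, then $D$ is free with basis $(f\Sigma_n)_{n\ge0}$.*

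**Previous work.** For 1-categories, part (1) goes back to Street [St96]. The only proof of the general theorem that I know is Guetta's [Gu20, §§4–6]. Part (1) reappears in his thesis [Gu21], where its proof is described as "long and tedious, though conceptually not extremely hard". The proof develops the combinatorics of parenthesized words, presents free ω-categories by words modulo five kinds of elementary move, and lifts the words and each kind of move along $f$.

For part (2), Guetta also invokes Makkai's theorem that the basis of a free ω-category is unique and consists of the indecomposable cells [Ma05]. A proof of that theorem by induction on equational derivations is in [HMZ08, Theorem 1.11].

In a related direction, Guetta states without proof that discrete Conduché functors are exponentiable. Loubaton [Lo24, §2.2.2] proves, using the theory of globular sums, that pullback along a discrete Conduché functor of $(\infty,\omega)$-categories preserves colimits.

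**What is new.** The contribution is the proof.

- Part (1) follows from one observation (§3). A function on the cells of $C$ is a family of functions on the fibres of $f$. Unique lifting lets us compose functions on fibres, so they form an $n$-category, and we apply the universal property of $D$ to it. This replaces the whole analysis of words and moves.
- Part (2) follows by applying part (1) to the two projections $C\times_DC\to C$ (§5). This needs uniqueness of bases, which we also prove from the universal property (§4).

The construction in §3 is modelled on the right adjoint to pullback of Giraud and Conduché [Gi64, Co72]. We need it in only one dimension at a time, with all lower-dimensional data fixed. So we neither prove exponentiability nor compute pullbacks of cell attachments.

## 2. Definitions

As in [St87], we identify each cell with its iterated identities. An **ω-category** is then a set $C$ which, for each $k\ge0$, is the set of arrows of a category with source $s_k$, target $t_k$ and composition $*_k$. Objects are identified with identity arrows, and they form a subset $C_k\subseteq C$. The composite $x*_ky$ is defined when $s_kx=t_ky$. We require $C_0\subseteq C_1\subseteq\cdots$ and $C=\bigcup_k C_k$, and for $j<k$:

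- $s_js_k=s_jt_k=s_j$ and $t_js_k=t_jt_k=t_j$;
- $s_k$ and $t_k$ preserve $*_j$;
- (exchange) $(x*_ky)*_j(z*_kw)=(x*_jz)*_k(y*_jw)$ whenever the left side is defined.

A **functor** is a map preserving all $s_k$, $t_k$ and $*_k$. An **$n$-category** is an ω-category with $C=C_n$. Its operations of index $k\ge n$ are trivial, so only the indices $k<n$ need to be specified or checked. For any ω-category $C$, the subset $C_n$ is an $n$-category.

A functor $f:C\to D$ is **discrete Conduché** if, for all $k$:

**(L)** whenever $f(c)=d*_ke$, there is a unique pair $(a,b)$ with $c=a*_kb$, $f(a)=d$ and $f(b)=e$;

**(U)** $f^{-1}(D_k)=C_k$.

Let $n\ge1$, let $X$ be an $n$-category, and let $g:C_{n-1}\to X$ be a functor. A map $\theta:S\to X$ on a subset $S\subseteq C_n$ is **compatible** with $g$ if
$$s_k\theta(c)=g(s_kc),\qquad t_k\theta(c)=g(t_kc)\qquad(c\in S,\ k<n).$$
It is equivalent to require this only for $k=n-1$.

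A subset $\Sigma\subseteq C_n$ is an **$n$-basis** of $C$ if, for all such $X$ and $g$ and every compatible $\varphi:\Sigma\to X$, exactly one functor $C_n\to X$ extends both $g$ and $\varphi$. In particular, a functor $C_n\to X$ is determined by its values on $C_{n-1}\cup\Sigma$. The only **$0$-basis** is $C_0$. We call $C$ **free** with basis $(\Sigma_n)_{n\ge0}$ if each $\Sigma_n$ is an $n$-basis.

Up to the identification of cells with their identities, these are the definitions of [Gu20].

## 3. Lifting a basis

Part (1) of the Theorem is the following proposition, applied for every $n$.

**Proposition 1.** *Let $f:C\to D$ be discrete Conduché. If $\Sigma$ is an $n$-basis of $D$, then $f^{-1}\Sigma$ is an $n$-basis of $C$.*

*Proof.* For $n=0$ this is (U). Let $n\ge1$, and fix an $n$-category $X$ and a functor $g:C_{n-1}\to X$. Write $F_d=f^{-1}(d)$. By (U), $F_d\subseteq C_k$ whenever $d\in D_k$.

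**Step 1: composing functions on fibres.** Put
$$P=\{(d,\theta)\ :\ d\in D_n,\ \ \theta:F_d\to X\text{ is compatible with }g\},$$
and define $i:D_{n-1}\to P$ by $i(d)=(d,g|_{F_d})$. For $k<n$ set
$$s_k(d,\theta)=i(s_kd),\qquad t_k(d,\theta)=i(t_kd).$$
Thus $(d,\theta)$ and $(e,\eta)$ are $k$-composable exactly when $d$ and $e$ are. Define their composite to be $(d*_ke,\ \theta*_k\eta)$, where
$$(\theta*_k\eta)(a*_kb)=\theta(a)*_k\eta(b)\qquad(a\in F_d,\ b\in F_e,\ s_ka=t_kb).\tag{1}$$

This defines a function on $F_{d*_ke}$. Indeed, by (L) each element of that fibre is uniquely of the form $a*_kb$, and the right side exists because $s_k\theta(a)=g(s_ka)=g(t_kb)=t_k\eta(b)$.

The function is compatible with $g$. For $m<n$ we have
$$s_m\bigl(\theta(a)*_k\eta(b)\bigr)=\begin{cases}g(s_mb)&\text{if }m\le k,\\ g(s_ma)*_kg(s_mb)&\text{if }m>k,\end{cases}$$
which equals $g(s_m(a*_kb))$ in both cases. Targets are treated in the same way.

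**Step 2: $P$ is an $n$-category.** Since $g$ is a functor, $i$ preserves all the operations. Each axiom about sources and targets in $P$ therefore follows by applying $i$ to the same axiom in $D$.

In each remaining axiom, the two sides have the same first component. We compare their second components at a cell $c$ of the corresponding fibre.

*Units.* For $c\in F_d$, formula (1) applied to $c=c*_ks_kc$ gives
$$(\theta*_kg|_{F_{s_kd}})(c)=\theta(c)*_kg(s_kc)=\theta(c)*_ks_k\theta(c)=\theta(c).$$
The left unit law is symmetric.

*Associativity.* Take $k$-composable cells $(d_r,\theta_r)$, $r=1,2,3$, and let $c$ lie over $(d_1*_kd_2)*_kd_3$. Using (L) twice, we find $c_r\in F_{d_r}$ with
$$c=(c_1*_kc_2)*_kc_3=c_1*_k(c_2*_kc_3).$$
Put $x_r=\theta_r(c_r)$. By (1), the two sides take the values $(x_1*_kx_2)*_kx_3$ and $x_1*_k(x_2*_kx_3)$ at $c$. These are equal in $X$.

*Exchange.* Similarly, let $c$ lie over $(d_1*_kd_2)*_j(d_3*_kd_4)$, with $j<k$. Using (L) three times, we find $c_r\in F_{d_r}$ with
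$$c=(c_1*_kc_2)*_j(c_3*_kc_4)=(c_1*_jc_3)*_k(c_2*_jc_4).$$
By (1), the two sides take the values $(x_1*_kx_2)*_j(x_3*_kx_4)$ and $(x_1*_jx_3)*_k(x_2*_jx_4)$ at $c$. These are equal in $X$.

So $P$ is an $n$-category, and both $i$ and the first projection $\pi:P\to D_n$ are functors.

**Step 3: the universal property.** The set $C_n$ is the disjoint union of the fibres $F_d$ for $d\in D_n$. Hence the formula
$$H(d)=(d,h|_{F_d})$$
gives a bijection between compatible maps $h:C_n\to X$ and maps $H:D_n\to P$ with $\pi H=\mathrm{id}$. The map $h$ extends $g$ if and only if $H$ extends $i$. In that case both preserve sources and targets, and by (1), $h$ preserves compositions if and only if $H$ does.

Now let $\varphi:f^{-1}\Sigma\to X$ be compatible with $g$. Define $\Phi:\Sigma\to P$ by $\Phi(d)=(d,\varphi|_{F_d})$. By the preceding paragraph, functors $h$ extending $g$ and $\varphi$ correspond bijectively to functors $H$ extending $i$ and $\Phi$ with $\pi H=\mathrm{id}$.

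The map $\Phi$ is compatible with $i$, by the definition of sources and targets in $P$. As $\Sigma$ is an $n$-basis, exactly one functor $H:D_n\to P$ extends $i$ and $\Phi$. It satisfies $\pi H=\mathrm{id}$, because $\pi H$ fixes $D_{n-1}\cup\Sigma$. So there is exactly one $h$. ∎

## 4. Uniqueness of bases

This section is needed only for part (2). The result is Makkai's [Ma05]. Our two steps parallel those of [HMZ08, §1], but a single functor replaces the induction on equational derivations. That functor amounts to a map obeying a Leibniz rule, in the spirit of the derivations used in [GM09].

We first record an induction principle.

**(G)** *Let $\Sigma$ be an $n$-basis of $C$, with $n\ge1$. If $A\subseteq C_n$ contains $C_{n-1}\cup\Sigma$ and is closed under compositions, then $A=C_n$.*

Indeed, $A$ is an $n$-category, so there is a functor $C_n\to A$ fixing $C_{n-1}\cup\Sigma$. Its composite with the inclusion $A\subseteq C_n$ must be the identity.

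**Lemma 2.** *A free ω-category $C$ has only one $n$-basis for each $n$.*

*Proof.* Put $[x]_k=1$ if $x\in C_k$, and $[x]_k=0$ otherwise.

**Step 1.** We claim that, for all $j$ and $k$,
$$[x*_jy]_k=[x]_k\,[y]_k.\tag{2}$$
Since $C_k$ is closed under compositions, we must show that $x*_jy\in C_k$ implies $x,y\in C_k$. Let $m$ be least with $x,y\in C_m$, and suppose $m>k$. Then $j<m$, since otherwise $x=y=x*_jy\in C_k$.

Make $\mathbb N$ an $m$-category by taking all sources and targets of index $<m$ to be $0$, and all compositions of index $<m$ to be addition. Let $\ell:C_m\to\mathbb N$ be the functor equal to $0$ on $C_{m-1}$ and to $1$ on an $m$-basis. By (G),
$$C_m=C_{m-1}\cup\{z\in C_m:\ell(z)>0\}.$$
But $\ell(x)+\ell(y)=\ell(x*_jy)=0$. So $x,y\in C_{m-1}$, contradicting the choice of $m$. This proves (2).

We also note that if $j<k$, and $x,y$ are $k$-composable in either order, then
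$$[x]_j\,[y]_k=[x]_j\,[y]_j.\tag{3}$$
Indeed, if $x\in C_j$ and $y\in C_k$, then $x$ and $y$ are composable identities for $*_k$, so $y=x\in C_j$.

**Step 2.** The case $n=0$ of the lemma holds by definition, so let $n\ge1$. On $Y=C_n\times\mathbb N$ define, for $k<n$,
$$s_k(x,p)=(s_kx,0),\qquad t_k(x,p)=(t_kx,0),$$
$$(x,p)*_k(y,q)=\bigl(x*_ky,\ p[y]_k+q[x]_k\bigr).$$

We check that $Y$ is an $n$-category. The source, target and unit axioms are immediate. By (2), both bracketings of $(x,p)*_k(y,q)*_k(z,r)$ have second component
$$p[y]_k[z]_k+q[x]_k[z]_k+r[x]_k[y]_k.$$
Again by (2), the two sides of the exchange law for $(x,p),(y,q),(z,r),(w,u)$ have second components
$$(p[y]_k+q[x]_k)\,[z]_j[w]_j+(r[w]_k+u[z]_k)\,[x]_j[y]_j$$
and
$$(p[z]_j+r[x]_j)\,[y]_k[w]_k+(q[w]_j+u[y]_j)\,[x]_k[z]_k.$$
The coefficients of $p,q,r,u$ agree by (3), applied to the $k$-composable pairs $(z,w)$ and $(x,y)$.

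Now let $\Sigma$ be any $n$-basis. There is a functor $C_n\to Y$ sending $x\in C_{n-1}$ to $(x,0)$ and $a\in\Sigma$ to $(a,1)$. Its first component fixes $C_{n-1}\cup\Sigma$, so it is the identity. Its second component $\delta$ therefore satisfies
$$\delta(x*_ky)=\delta(x)[y]_k+\delta(y)[x]_k\qquad(k<n).$$

Let $a\in\Sigma$. Since $\delta(a)=1$, we have $a\notin C_{n-1}$. If $a=x*_ky$ in $C_n$ with $k<n$, the formula forces $x\in C_k$ or $y\in C_k$, so $a=y$ or $a=x$. Thus $C_n\setminus\{a\}$ contains $C_{n-1}$ and is closed under compositions. By (G), it contains no $n$-basis.

Hence every element of $\Sigma$ lies in every $n$-basis. As $\Sigma$ was arbitrary, all $n$-bases are equal. ∎

## 5. Descending a basis

Let $f:C\to D$ be discrete Conduché. Consider the ω-category
$$K=\{(c,c')\in C\times C:\ f(c)=f(c')\},$$
with componentwise operations and projections $\pi_1,\pi_2:K\to C$.

Both projections are discrete Conduché. By symmetry it suffices to check $\pi_1$. Lifting a factorization $c=a*_kb$ to $(c,c')$ means lifting $f(c')=f(a)*_kf(b)$ to $c'$, and this can be done in exactly one way. This is (L). If $c\in C_k$, then $f(c')=f(c)\in D_k$, so $c'\in C_k$. This is (U).

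**Proposition 3.** *Suppose that $f:C_n\to D_n$ is surjective, and let $T\subseteq D_n$. If $f^{-1}T$ is an $n$-basis of $C$, then $T$ is an $n$-basis of $D$.*

*Proof.* The case $n=0$ follows from surjectivity. Let $n\ge1$, let $g:D_{n-1}\to X$ be a functor to an $n$-category, and let $\varphi:T\to X$ be compatible with $g$. There is a unique functor $h:C_n\to X$ extending $gf$ on $C_{n-1}$ and $\varphi f$ on $f^{-1}T$.

The functors $h\pi_1,h\pi_2:K_n\to X$ agree on $K_{n-1}$ and on $\pi_1^{-1}f^{-1}T=\pi_2^{-1}f^{-1}T$. The latter set is an $n$-basis of $K$ by Proposition 1, so $h\pi_1=h\pi_2$. Thus $h$ is constant on the fibres of $f$, and $h=\bar hf$ for a unique map $\bar h:D_n\to X$.

By surjectivity and (U), $\bar h$ extends $g$ and $\varphi$ and preserves sources and targets. It preserves compositions because every composable pair in $D_n$ is the image of a composable pair in $C_n$: lift the composite by surjectivity, then apply (L). Finally, any functor $h':D_n\to X$ extending $g$ and $\varphi$ satisfies $h'f=h$ by uniqueness of $h$, so $h'=\bar h$. ∎

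*Proof of part (2) of the Theorem.* By Proposition 1, $K$ is free, and both $\pi_1^{-1}\Sigma_n$ and $\pi_2^{-1}\Sigma_n$ are $n$-bases of $K$. By Lemma 2 they are equal. This says that $\Sigma_n$ is a union of fibres of $f$, that is, $\Sigma_n=f^{-1}(f\Sigma_n)$. Proposition 3, with $T=f\Sigma_n$, shows that $f\Sigma_n$ is an $n$-basis of $D$ for every $n$. ∎

**Remark.** Propositions 1 and 3 assume no freeness below dimension $n$. Applied to the restriction $C_n\to D_n$, they require only that this restriction be discrete Conduché. They therefore also recover the dimension-by-dimension form of the theorem in [Gu20, §6].

## References

- [Co72] F. Conduché, *Au sujet de l'existence d'adjoints à droite aux foncteurs « image réciproque » dans la catégorie des catégories*, C. R. Acad. Sci. Paris 275 (1972), A891–A894.
- [Gi64] J. Giraud, *Méthode de la descente*, Mém. Soc. Math. France 2 (1964).
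- [GM09] Y. Guiraud and P. Malbos, *Higher-dimensional categories with finite derivation type*, Theory Appl. Categ. 22 (2009).
- [Gu20] L. Guetta, *Polygraphs and discrete Conduché ω-functors*, Higher Structures 4(2) (2020), 134–166; arXiv:1812.05332.
- [Gu21] L. Guetta, *Homology of strict ω-categories*, PhD thesis, Université de Paris, 2021; arXiv:2104.12662.
- [HMZ08] V. Harnik, M. Makkai and M. Zawadowski, *Computads and multitopic sets*, arXiv:0811.3215.
- [Lo24] F. Loubaton, *Categorical theory of $(\infty,\omega)$-categories*, arXiv:2406.05425.
- [Ma05] M. Makkai, *The word problem for computads*, manuscript, 2005.
- [St87] R. Street, *The algebra of oriented simplexes*, J. Pure Appl. Algebra 49 (1987), 283–335.
- [St96] R. Street, *Categorical structures*, in Handbook of Algebra, vol. 1, North-Holland, 1996, 529–577.
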